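\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\uloc}{{\mathrm{uloc}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\div}{\mathop{\rm div}}
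\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\sups}{sup^{*}}

\begin{document}
\title{Global Navier-Stokes flows for initial data with non-decaying oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations in $\R^3$ with uniformly locally square integrable initial data. Time-global local energy solutions are known to exist if the local oscillation of the datum decays at infinity, or if its energy in balls of radius $R$ is $o(R^2)$. We prove global existence under one condition which is weaker than both. The square integral of the oscillation over distant balls of radius $R$ need only satisfy an Osgood condition, which allows the growth $R^2\sqrt{\log R}$, and nothing is required near sets of two-dimensional growth. We also obtain global solutions for every datum which is periodic in one direction or axisymmetric, and for bounded data which are asymptotically two-dimensional.
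\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem for the incompressible Navier-Stokes equations
\begin{equation}\label{NS}\tag{NS}
\pa_t v-\De v+(v\cdot\na)v+\na p=0,\qquad \div v=0,\qquad v|_{t=0}=v_0
\end{equation}
in $\R^3\times(0,T)$, where $v$ is the velocity and $p$ is the pressure.

Leray \cite{Leray} constructed time-global weak solutions for all data of finite energy. For a fluid which fills the space, it is natural to assume only that the energy density is bounded. This leads to the spaces $L^q_\uloc$ with norm
\[
\norm{v_0}_{L^q_\uloc}=\sup_{x\in\R^3}\norm{v_0}_{L^q(B_1(x))},
\]
and to their subspaces $E^q$, defined by $\norm{v_0}_{L^q(B_1(x))}\to0$ as $|x|\to\infty$. Lemari\'e-Rieusset \cite{LR} introduced \emph{local energy solutions} (Definition \ref{les}). He showed that they exist for a short time if $v_0\in L^2_\uloc$, and for all time if $v_0\in E^2$; see also Kikuchi-Seregin \cite{KS}. Global existence for general $v_0\in L^2_\uloc$ is an open problem.

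Two results go beyond $E^2$ within this class of solutions. Write $(v_0)_B$ for the average of $v_0$ over $B$. Kwon-Tsai \cite[Theorem 1.1]{KT} proved global existence if
\begin{equation}\label{KT}
v_0\in E^2_\sigma+L^3_\uloc\quad\text{and}\quad
\lim_{|x|\to\infty}\int_{B_1(x)}|v_0-(v_0)_{B_1(x)}|\,dy=0,
\end{equation}
where $\sigma$ indicates divergence-free fields. Bradshaw-Tsai \cite{BT} proved it if
\begin{equation}\label{BT}
\sup_{x\in\R^3}\int_{B_R(x)}|v_0|^2\,dy=o(R^2)\quad\text{as }R\to\infty.
\end{equation}
There is also a theory in weighted spaces, where neither the data nor the solutions need be uniformly locally bounded; see Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, Bradshaw-Kukavica-Tsai \cite{BKT} and Bradshaw-Chernobai-Tsai \cite{BCT}. Its global results all require $\int_{B_R(0)}|v_0|^2=o(R^2)$. For data with growth $O(R^2)$, Chae-Wolf \cite{CW} and Balakrishna-Kukavica-O\.za\'nski \cite{BKO} obtain solutions for a short time.

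To state our main theorem, call a set $Z\subset\R^3$ \emph{thin} if there is a constant $C_Z$ such that $Z\cap B_R(x)$ can be covered by at most $C_ZR^2$ unit balls, for all $x\in\R^3$ and $R\ge1$. Bounded sets, lines, planes and slabs are thin. For a bounded function $g\ge0$ on $\R^3$, let
\[
\sups_{x}g(x)=\inf\big\{\lambda\ge0:\ \text{the set }\{g>\lambda\}\text{ is thin}\big\}.
\]
This is an essential supremum in which thin sets are neglected. In particular, $\sups g\le\limsup_{|x|\to\infty}g(x)$.

\begin{theorem}\label{main}
Let $v_0\in L^2_\uloc$ be divergence free, and let
\[
\omega(R)=\sups_{x}\int_{B_R(x)}|v_0-(v_0)_{B_R(x)}|^2\,dy .
\]
If
\begin{equation}\label{Osgood}
\int_1^\infty\frac{R^3\,dR}{1+\omega(R)^2}=\infty,
\end{equation}
then \eqref{NS} has a local energy solution in $\R^3\times(0,\infty)$. Moreover, every local energy solution with datum $v_0$ on a finite time interval extends to a global one.
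\end{theorem}

The function $\omega$ is nondecreasing, and $\omega(R)\lec R^3$ for every $v_0\in L^2_\uloc$. Condition \eqref{Osgood} holds if $\omega(R)=O(R^2\sqrt{\log R})$, or if $\liminf_{R\to\infty}R^{-2}\omega(R)<\infty$, with constants of any size.

Theorem \ref{main} contains both results above. Clearly \eqref{BT} gives $\omega(R)=o(R^2)$. Under \eqref{KT}, the $L^1$ oscillation decays on balls of every fixed radius \cite[Lemmas 2.5, 2.6]{KT}, and interpolation between $L^1$ and $L^3$ gives $\omega\equiv0$.

\begin{example}\label{ex}
In general, the following data are not covered by any of the global results quoted above.

(a) Let $\zeta\in C_c^\infty(B_1)$ be nonzero and divergence free, and let $\lambda_k\ge1$. Let $x_k\in2\ZZ^3$ be distinct points with $\inf_{j\ne k}|x_j-x_k|\to\infty$ as $k\to\infty$, however slowly. Put
\[
v_0(x)=\sum_k\lambda_k^{3/2}\zeta(\lambda_k(x-x_k)).
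\]
A distant ball of fixed radius meets at most one of the supports, so $\omega(R)\le\norm{\zeta}_{L^2}^2$. The energy in $B_R(0)$ can be as large as $R^3/\log R$. If $\lambda_k=1$, the oscillation does not decay. If $\lambda_k\to\infty$, the second condition in \eqref{KT} holds but the first fails.

(b) Let $v_0\in L^2_\uloc$ be divergence free, equal to one constant vector for $x_3>1$ and to another for $x_3<-1$. Then $\omega\equiv0$. This includes arbitrary non-decaying perturbations of a vortex sheet within a slab.

(c) Let $v_0\in L^2_\uloc$ be divergence free and supported in $\bigcup_{k\ge1}\{|x_3-h_k|\le1\}$, where $h_{k+1}-h_k\to\infty$, however slowly. Then $\omega(R)\lec R^2$.
\end{example}

For data with a symmetry, we need no assumption on the oscillation.

\begin{theorem}\label{sym}
Let $v_0\in L^2_\uloc$ be divergence free. Suppose that $v_0$ is periodic in one direction, or axisymmetric (with or without swirl). Then \eqref{NS} has a local energy solution in $\R^3\times(0,\infty)$ with the same symmetry.
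\end{theorem}

This settles the global existence problem in $L^2_\uloc$ on $\R^2\times\mathbb T$. Since helical fields are periodic, it also settles it for all data invariant under a one-parameter group of rigid motions. In two dimensions, global existence for bounded data is known \cite{GMS,ST,Zelik,Gallay}. Those proofs use the maximum principle for the vorticity, which is not available here.

Both theorems rest on the following refinement of local existence.

\begin{theorem}\label{life}
There is an absolute constant $\e_0>0$ with the following property. Let $v_0\in L^2_\uloc$ be divergence free, and let $m=\sups_x\int_{B_1(x)}|v_0|^2dy$. Then \eqref{NS} has a local energy solution on $[0,T]$ with
\[
T=\e_0(1+m)^{-2}.
\]
If $v_0$ is invariant under a group of rigid motions, the solution can be chosen invariant.
\end{theorem}

Thus the existence time does not depend on the size of $v_0$ on a bounded set, or even on a slab.

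We do not solve the problem for general $v_0\in L^2_\uloc$, where $\omega(R)$ may be of order $R^3$. Example \ref{ex}(a) shows that the first condition in \eqref{KT}, whose necessity is questioned in \cite{KT}, is not necessary. We do not prove that it can always be dropped, nor that \eqref{Osgood} is sharp. Heuristically, $R^2$ is the limit of energy methods: a vortex ring of unit size and energy $R^2$ travels a distance of order $R$ in unit time.

The proof has two parts. For Theorem \ref{life}, we estimate only the excess of the local energies over a level $K(t)$ which increases in time. The resulting weight depends on the solution, and it is almost constant wherever the energy is large. Hence the energy flux is felt mainly where the energy is of order $K$. Truncation at a level is an idea of De Giorgi \cite{DG}; here it is applied to local energies rather than to pointwise values.

It then suffices to bound $A(t)\approx\sups_x\int_{B_1(x)}|v(t)|^2$. We show that, outside thin sets, the oscillation on balls of radius $R$ grows at a rate at most $C(1+R^{-4}A^2)$, and we choose $R^4=1+\int_0^tA^2$. Local energy estimates at large scales go back to Lemari\'e-Rieusset and to Jia-\v Sver\'ak \cite{JS}, and they are the basis of \cite{BT}. A radius chosen in terms of the solution was used by Fritz-Dobrushin \cite{FD} for infinite particle systems, and by Zelik \cite{Zelik} for two-dimensional flows. Unlike \cite{LR,KS,KT}, we do not use partial regularity.

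Section \ref{pre} collects facts about thin sets, the pressure and local energy solutions. Section \ref{local} proves Theorem \ref{life}, and Section \ref{far} contains the estimates away from thin sets. Theorems \ref{main} and \ref{sym} are proved in Section \ref{global}. In Section \ref{pert} we treat perturbations of bounded data whose oscillation decays in one direction only.

\section{Notations and preliminaries}\label{pre}

\subsection{Notation}
We write $X\lec Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lec X$. Let $\jb x=(1+|x|^2)^{1/2}$, and let $Q_j=j+[-\frac12,\frac12)^3$ for $j\in\ZZ^3$. For all $x$ and $R$, the balls $B_R(x+Rj)$, $j\in\ZZ^3$, cover $\R^3$. The Gagliardo-Nirenberg inequality on a unit cube $Q$ reads
\begin{equation}\label{GN}
\int_Q|u|^3\lec\Big(\int_Q|u|^2\Big)^{3/4}\Big(\int_Q|u|^2+|\na u|^2\Big)^{3/4}.
\end{equation}
The space $\cE_T$ consists of the divergence-free fields $v\in L^\infty(0,T;L^2_\uloc)$ such that $\sup_x\int_0^T\!\int_{B_1(x)}|\na v|^2<\infty$.

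\subsection{Thin sets}
Subsets, finite unions and bounded neighborhoods of thin sets are thin.

\begin{lemma}\label{sups}
On bounded nonnegative functions, $\sups$ is monotone, homogeneous, subadditive and submultiplicative, and it commutes with positive powers. Moreover:
\begin{enumerate}[(a)]
\item $\sups_x\sup_{|y-x|\le L}g(y)=\sups g$ for every $L$. In particular, $\sups$ is translation invariant.
\item If $\sum_j\sup g_j<\infty$, then $\sups\sum_jg_j\le\sum_j\sups g_j$.
\item If $g(x,s)$ is bounded and nondecreasing in $s$, then
\[
\sups_x\int_0^tg(x,s)\,ds\le\int_0^t\sups_xg(x,s)\,ds.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions and (a) follow from the closure properties just listed. For (b), apply subadditivity to a partial sum and to the uniformly small tail. For (c), bound the inner integral by an upper Riemann sum and apply subadditivity. The resulting sums converge to the right side, whose integrand is monotone.
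\end{proof}

\subsection{The pressure}
Let $\Gamma(x)=\frac1{4\pi|x|}$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ near the origin, and let $\chi_R=\chi(\cdot/R)$. For $R\ge1$ and a 2-tensor field $G\in L^1_\uloc\cap L^{3/2}_\loc$, define
\[
P_RG=\pa_i\pa_j(\chi_R\Gamma)*G_{ij},\qquad H_RG=h^R_{ij}*G_{ij},\qquad h^R_{ij}=\na\pa_i\pa_j\big((1-\chi_R)\Gamma\big).
\]
By the Calder\'on-Zygmund theorem and scaling, for $1<q<\infty$,
\begin{equation}\label{CZ}
\norm{P_RG}_{L^q(B_r(x))}\le C_q\norm{G}_{L^q(B_{r+R}(x))},\qquad |h^R_{ij}(x)|\lec(R+|x|)^{-4}.
\end{equation}
We set
\[
\cP G=\na P_RG+H_RG.
\]
If $G$ has compact support, then $\cP G=\na\pa_i\pa_j(\Gamma*G_{ij})$. If $G$ vanishes on $B_{r+R}(x_0)$, then $\cP G(x)=\int\na\pa_i\pa_j\Gamma(x-y)G_{ij}(y)\,dy$ on $B_r(x_0)$. By linearity, $\cP$ does not depend on $R$. With $\mathbb P$ the Helmholtz projection, $\mathbb P\na\cdot G=\na\cdot G+\cP G$.

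\begin{lemma}\label{cancel}
Let $u\in L^2_\uloc$ be divergence free, and let $c\in\R^3$. Then
\[
\int h^R_{ij}(x-y)\cdot u(x)\,dx=0\quad\text{for all }y,\qquad\cP(c\otimes u)=\cP(u\otimes c)=0.
\]
\end{lemma}

\begin{proof}
Let $g$ be a translate of a second derivative of $(1-\chi_R)\Gamma$. We have $\int\na(g\chi_L)\cdot u=0$ and $\int|g||\na\chi_L||u|=O(1/L)$. Letting $L\to\infty$ gives $\int\na g\cdot u=0$. This proves the first identity, and also that $H_R$ annihilates $c\otimes u$ and $u\otimes c$. The same holds for $P_R$, because its kernel has compact support and one derivative can be moved onto $u$.
\end{proof}

\subsection{Local energy solutions}

\begin{defn}\label{les}
Let $v_0\in L^2_\uloc$ be divergence free and $0<T<\infty$. A distributional solution $(v,p)$ of \eqref{NS} is a \emph{local energy solution} on $[0,T]$ if:
\begin{enumerate}[(i)]
\item $v\in\cE_T$, and $p\in L^{3/2}(B_r\times(0,T))$ for every $r$;
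\item $v$ is weakly continuous from $[0,T]$ to $L^2_\loc$, and $v(t)\to v_0$ in $L^2_\loc$ as $t\to0_+$;
\item for all nonnegative $\xi\in C_c^\infty(\R^3\times(0,T))$ and all $t\in(0,T)$,
\[
\int|v|^2\xi(x,t)\,dx+2\int_0^t\!\!\int|\na v|^2\xi\le\int_0^t\!\!\int|v|^2(\pa_s\xi+\De\xi)+(|v|^2+2p)v\cdot\na\xi;
\]
\item $\na p=\cP(v\otimes v)$.
\end{enumerate}
It is a local energy solution in $\R^3\times(0,\infty)$ if it is one on $[0,T]$ for every $T$.
\end{defn}

This is the notion used in \cite{KS} and \cite[Definition 3.1]{KT}. There, (iv) is written as a local expansion $p=\widehat p_{x_0}+c_{x_0}(t)$ on $B_{3/2}(x_0)$. The two formulas for $\cP G$ above show that $\na\widehat p_{x_0}=\cP(v\otimes v)$ on that ball, so the conditions are the same. We use two known facts.

\begin{lemma}\label{known}
(a) For each divergence-free $v_0\in L^2_\uloc$ there is a local energy solution on $[0,T]$, with $T=c(1+\norm{v_0}_{L^2_\uloc}^2)^{-2}$ and $c>0$ absolute. If $v_0$ is invariant under a group of rigid motions, the solution can be chosen invariant.

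(b) If a local energy solution $v$ on $[0,t_1]$ is followed by a local energy solution on $[t_1,t_2]$ with datum $v(t_1)$, the result is a local energy solution on $[0,t_2]$.
\end{lemma}

The existence in (a) is proved in \cite[Chapter 32]{LR} and \cite[Theorem 14.1]{LR2}; see also \cite[Theorem 3.2]{KT}. In \cite{LR,LR2} the solution is a limit of the solutions of
\[
\pa_tv-\De v+\mathbb P\na\cdot\big((\eta_\e*v)\otimes v\big)=0,
\]
where $\eta_\e$ is a mollifier. These are bounded in $\cE_T$ and converge in $L^3_\loc$, so (iv) passes to the limit by \eqref{CZ}. For radial $\eta_\e$, the mollified problem is uniquely solvable and commutes with rigid motions. This gives the invariance. Part (b) is proved in \cite[Section 5, Step 3]{KT}.

We shall compare $v$ with bounded fields which solve the equations outside a thin set. A \emph{reference flow} on $[0,T]$ is a bounded field $V\in\cE_T$, smooth for $t>0$, with $V(t)\to V(0)$ in $L^2_\loc$ as $t\to0_+$, such that
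\begin{equation}\label{ref}
\pa_tV-\De V+\mathbb P\na\cdot(V\otimes V-f)=0
\end{equation}
for some bounded $f$ which vanishes outside $Y\times(0,T)$, with $Y$ thin. Constant vectors are reference flows with $Y=\emptyset$. Other reference flows are needed only in Section \ref{pert}.

\begin{lemma}\label{rel}
Let $v$ be a local energy solution and $V$ a reference flow on $[0,T]$. Let $w=v-V$ and
\[
G=w\otimes w+w\otimes V+V\otimes w+f.
\]
If $V$ is constant, we may instead take $G=w\otimes w$. For every $R\ge1$, every $t\in[0,T]$, and every nonnegative $\xi\in C_c^\infty(\R^3)$ whose support is disjoint from $\overline Y$,
\begin{equation}\label{relLEI}
\begin{split}
\int|w(t)|^2\xi+2\int_0^t\!\!\int|\na w|^2\xi
&\le\int|w(0)|^2\xi+\int_0^t\!\!\int|w|^2(\De\xi+v\cdot\na\xi)\\
&\quad+2\int_0^t\!\!\int(P_RG)\,w\cdot\na\xi-H_RG\cdot w\,\xi+V\cdot(w\cdot\na)(w\xi).
\end{split}
\end{equation}
\end{lemma}

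\begin{proof}
We argue as in \cite[Lemma 4.4]{KT}. Near the support of $\xi$,
\[
\pa_tw-\De w+(v\cdot\na)w+(w\cdot\na)V+\cP G=0.
\]
For constant $V$, Lemma \ref{cancel} shows that both choices of $G$ give the same $\cP G$. Let $\vartheta(s)\ge0$ be a smooth cut-off in time which vanishes near $0$ and $T$. Take (iii) with the test function $\xi\vartheta$. Add the equation of $V$ tested with $2(V-v)\xi\vartheta$, and subtract the equation of $v$ tested with $2V\xi\vartheta$. This is legitimate because $V$ is smooth for $t>0$. The result is the local energy inequality for $w$.

Now write $\cP G=\na P_RG+H_RG$, and integrate by parts in the terms containing $\na P_RG$ and $\na V$. All the resulting terms are integrable up to $s=0$. We remove $\vartheta$ using the strong convergence to the initial data. The case $t=T$ follows by weak lower semicontinuity.
\end{proof}

\section{Local existence}\label{local}

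In this section we prove Theorem \ref{life}. Implicit constants are absolute. Let
\[
\phi(x)=\frac{e^{-\jb x}}{\sum_{k\in\ZZ^3}e^{-\jb{x-k}}},\qquad\phi_k=\phi(\cdot-k),\quad k\in\ZZ^3.
\]
Then
\begin{equation}\label{phi}
\sum_k\phi_k=1,\qquad\int\phi=1,\qquad\phi(x)\sim e^{-|x|},\qquad|\na\phi|+|\na^2\phi|\lec\phi.
\end{equation}

\subsection{A weight adapted to the velocity}
We first work at a fixed time. Let $u\in L^2_\uloc$ be divergence free, and put
\[
e_k=\int\phi_k|u|^2,\qquad a_j=\int_{Q_j}|u|^2,\qquad N=\norm u_{L^2_\uloc}^2\sim\sup_ke_k.
\]
Note that $a_j\lec e^{|j-k|}e_k$ for all $j$ and $k$. Fix $R\ge4$ and $K_0\ge1$, and let $\theta_z(x)=e^{-|x-z|/R}$. The \emph{excess} of $u$ is
\begin{equation}\label{F}
F=\sup_{z\in\R^3}\sum_k\theta_z(k)\,(e_k-2K_0)_+.
\end{equation}
Given $z\in\R^3$ and a level $K\in[K_0,2K_0]$, define
\[
S=\{k:e_k>K\},\qquad\Theta=\sum_{k}\theta_z(k)\phi_k,\qquad W=\sum_{k\in S}\theta_z(k)\phi_k,\qquad\Psi=\frac W\Theta\in[0,1].
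\]
We write $\Theta_j$, $W_j$, $\Psi_j$ for the values at $j\in\ZZ^3$.

\begin{lemma}\label{weight}
\begin{enumerate}[(a)]
\item $\Theta\sim\theta_z$ and $|\na\Theta|\lec R^{-1}\Theta$. Each of $\Theta$, $W$, $\Psi$ and $1-\Psi$ takes comparable values at points a bounded distance apart.
\item $|\na^2W|\lec W$ and $|\na W|\lec W(1-\Psi+R^{-1})$.
\item $(1-\Psi_j)\,a_j^{1/2}\lec K^{1/2}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R\ge4$,
\[
\theta_z(k)\le e^{|k-x|/4}\theta_z(x),\qquad|\theta_z(k)-\theta_z(x)|\le R^{-1}|k-x|\,e^{|k-x|/4}\theta_z(x).
\]
Together with \eqref{phi} and $\sum_k\na\phi_k=0$, this gives the bounds for $\Theta$. The functions $\Theta$, $W$ and $\Theta-W$ are nonnegative combinations of the $\phi_k$. So they inherit the bound $\phi(x)\lec e^{|x-y|}\phi(y)$ and the derivative bounds in \eqref{phi}. This proves (a), and $|\na W|+|\na^2W|\lec W$.

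It remains to prove (b) where $\Psi\ge\frac12$. There $\Theta\le2W$, and
\[
|\na W|\le|\na\Theta|+|\na(\Theta-W)|\lec\Theta\,(R^{-1}+1-\Psi).
\]
For (c), note that $a_j^{1/2}\lec e^{|j-k|/2}K^{1/2}$ for every $k\notin S$. Hence
\[
(1-\Psi_j)a_j^{1/2}\lec\sum_{k\notin S}e^{|j-k|/4}e^{-|j-k|}a_j^{1/2}\lec K^{1/2}\sum_ke^{-|j-k|/4}.\qedhere
\]
\end{proof}

The energy flux of $u$ into a weight $\xi$ is
\[
\cL(\xi)=\int|u|^2\De\xi+\big(|u|^2+2P_1(u\otimes u)\big)u\cdot\na\xi-2H_1(u\otimes u)\cdot u\,\xi.
\]
In the next estimate, the full norm $N$ appears only together with negative powers of $R$.

\begin{lemma}\label{flux}
There is an absolute constant $C_*\ge1$ such that, if $\int\Theta|\na u|^2<\infty$, then
\[
\cL(W)\le\int W|\na u|^2+C_*(K_0^2+\lambda)\int W|u|^2,\qquad
\lambda=\frac{N^2}{R^4}+\frac{(NF)^{1/4}}R+\frac F{R^4}.
\]
\end{lemma}

\begin{proof}
Let $X=\int W|u|^2$, $D=\int W|\na u|^2$ and $d_j=\int_{Q_j}|\na u|^2$. Then $X\sim\sum W_ja_j$ and $D\sim\sum W_jd_j$. By the definition of $S$, we have $X=\sum_{k\in S}\theta_z(k)e_k\ge K\int W$. Therefore
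\begin{equation}\label{half}
K^{1/2}\sum_jW_ja_j^{1/2}\le\sum_jW_j(K+a_j)\lec X.
\end{equation}

\emph{Local terms.} Clearly $\int|u|^2\De W\lec X$. By \eqref{CZ}, the $L^{3/2}(Q_j)$ norm of $P_1(u\otimes u)$ is controlled by the $L^3$ norms of $u$ on the neighboring cubes. By Lemma \ref{weight}, \eqref{GN} and H\"older's inequality, the second term of $\cL(W)$ is bounded by a constant times
\begin{align*}
\sum_jW_j(1-\Psi_j+R^{-1})\int_{Q_j}|u|^3
&\lec\big(K^{1/2}+R^{-1}N^{1/2}\big)\sum_jW_ja_j^{1/4}(a_j+d_j)^{3/4}\\
&\lec\big(K^{1/2}+R^{-1}N^{1/2}\big)X^{1/4}(X+D)^{3/4}.
\end{align*}
By Young's inequality, the local terms contribute at most $D+C(K_0^2+R^{-4}N^2)X$.

\emph{The nonlocal term.} By Lemma \ref{cancel},
\[
\int H_1(u\otimes u)\cdot u\,W=\iint h^1_{lm}(x-y)\cdot u(x)\,(u_lu_m)(y)\,\big(W(x)-W(y)\big)\,dx\,dy.
\]
All integrals converge absolutely, since $W$ is integrable and $u\in L^2_\uloc$. Let $x\in Q_i$ and $y\in Q_j$. We have the identity
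\[
W(x)-W(y)=\Theta(x)\big[\Psi(x)(1-\Psi(y))-\Psi(y)(1-\Psi(x))\big]+\big(\Theta(x)-\Theta(y)\big)\Psi(y).
\]
If $|i-j|\le R$, then $\Theta_i\sim\Theta_j$, and so
\[
|W(x)-W(y)|\lec W_i(1-\Psi_j)+W_j(1-\Psi_i)+R^{-1}\jb{i-j}W_j.
\]
If $|i-j|>R$, we use $|W(x)-W(y)|\lec W_i+W_j$. We must multiply these bounds by $\jb{i-j}^{-4}a_i^{1/2}a_j$ and sum over $i$ and $j$. Call the three sums over $|i-j|\le R$, in order, $J_1$, $J_2$, $J_3$. Call the sum over $|i-j|>R$ $J_4$.

Lemma \ref{weight}(c) gives $J_2\lec K^{1/2}X$ at once. It also gives
\[
(1-\Psi_j)a_j\lec K^{1/2}a_j^{1/2}\lec K^{1/2}\big((\Psi_ja_j)^{1/2}+K^{1/2}\big).
\]
For $|i-j|\le R$ we have $W_i\Psi_j\le\Theta_i\Psi_j\lec W_j$. Hence, by Young's convolution inequality and \eqref{half},
\[
J_1\lec K^{1/2}\sum_{i,j}\jb{i-j}^{-4}(W_ia_i)^{1/2}(W_ja_j)^{1/2}+K\sum_iW_ia_i^{1/2}\lec K^{1/2}X.
\]

For the last two sums, let $g_i=(e_i-2K_0)_+$. Then $a_i\lec K_0+g_i$ and $g_i\lec N$. By \eqref{F}, the sum of $g_i$ over any ball of radius $R$ is $\lec F$. H\"older's inequality with exponents $\frac43$ and $4$ gives
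\[
\sum_{i:\,|i-j|\le R}\jb{i-j}^{-3}a_i^{1/2}\lec K_0^{1/2}\log R+\Big(\sum_{i:\,|i-j|\le R}g_i^2\Big)^{1/4}\lec K_0^{1/2}\log R+(NF)^{1/4}.
\]
Thus $J_3\lec\big(K_0^{1/2}+R^{-1}(NF)^{1/4}\big)X$. Finally,
\[
\sum_{i:\,|i-j|>R}\jb{i-j}^{-4}a_i^{1/2}\lec\frac{N^{1/2}}R,\qquad
\sum_{j:\,|i-j|>R}\jb{i-j}^{-4}a_j\lec\frac{K_0}R+\frac F{R^4}.
\]
With \eqref{half} and $K\ge1$, this gives $J_4\lec(R^{-1}N^{1/2}+K_0+R^{-4}F)X$. Since $R^{-1}N^{1/2}\le1+R^{-4}N^2$, the lemma follows.
\end{proof}

\subsection{The a priori bound}

\begin{proposition}\label{apriori}
Let $v_0$, $m$ and $T=\e_0(1+m)^{-2}$ be as in Theorem \ref{life}, with $\e_0$ small enough. There is $N_*<\infty$, depending only on $v_0$, such that every local energy solution on an interval $[0,T']\subset[0,T]$ with datum $v_0$ satisfies $\norm{v(t)}_{L^2_\uloc}^2\le N_*$ for $0\le t\le T'$.
\end{proposition}

\begin{proof}
We apply the notation above to $u=v(t)$. The functions $e_k(t)$, $N(t)$ and $F(t)$ are bounded on $[0,T']$. They are lower semicontinuous by weak continuity, and $e_k(t)\to e_k(0)$ as $t\to0_+$.

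\medskip\noindent\texttt{Step 1.} The initial excess.

By Lemma \ref{sups}(a) and (b), $\sups_x\int\phi(y-x)|v_0(y)|^2dy\le C_1m$ with $C_1$ absolute. Let $K_0=1+C_1m$, and choose $\e_0$ so that $C_*K_0^2T\le\frac14$. In particular $T\le1$. The set $\{k:e_k(0)>K_0\}$ is thin, so it has $O(R^2)$ points in every ball of radius $R$. Summing over the balls $B_R(z+Rj)$, we find $C_0\ge1$, depending only on $v_0$, such that
\begin{equation}\label{init}
\sum_k\theta_z(k)\big(e_k(0)-K_0\big)_+\le C_0R^2\qquad\text{for all }z\in\R^3,\ R\ge4.
\end{equation}

\medskip\noindent\texttt{Step 2.} Propagation of the excess.

Fix $R\ge4$. With $\lambda$ as in Lemma \ref{flux}, define
\[
\Lambda(t)=C_*\int_0^t\big(K_0^2+\lambda(s)\big)\,ds,\qquad K(t)=K_0e^{\Lambda(t)}.
\]
We claim that
\begin{equation}\label{claim}
F(t)\le2C_0R^2\qquad\text{whenever }\Lambda(t)\le\log2.
\end{equation}
For such $t$ we have $K_0\le K\le2K_0$ on $[0,t]$.

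Use Definition \ref{les}(iii) and (iv) with the test functions $\vartheta(s)\phi_k\chi_L$, and let $L\to\infty$. The limit is justified by the exponential decay of $\phi_k$, since $v\in\cE_{T'}$. We obtain, in the sense of distributions,
\[
e_k'\le b_k:=\cL(\phi_k)-2\int\phi_k|\na v|^2,\qquad\sup_k\norm{b_k}_{L^1(0,T')}<\infty.
\]
If $g$ is bounded and $g'\le b\in L^1$, then $(g_+)'\le1_{\{g>0\}}b$. To see this, mollify in time and compose with smooth nondecreasing approximations of the positive part. Therefore
\[
\big(e_k(t)-K(t)\big)_+\le\big(e_k(0)-K_0\big)_++\int_0^t1_{\{e_k>K\}}\,(b_k-K')\,ds.
\]
This holds for almost every $t$, and then for every $t$ by lower semicontinuity.

Multiply by $\theta_z(k)$ and sum over $k$. Put
\[
F_z(t)=\sum_k\theta_z(k)\big(e_k(t)-K(t)\big)_+,\qquad\sigma(t)=\sum_{k\in S(t)}\theta_z(k),
\]
where $S(t)$ and $W(t)$ are formed with the level $K(t)$. Then $\int W|v|^2=F_z+K\sigma$ and $K'=\Lambda'K$. By Lemma \ref{flux},
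\begin{align*}
F_z(t)&\le F_z(0)+\int_0^t\Big(\cL(W)-2\int W|\na v|^2-K'\sigma\Big)ds\\
&\le F_z(0)+\int_0^t\big(\Lambda'(F_z+K\sigma)-\Lambda'K\sigma\big)\,ds=F_z(0)+\int_0^t\Lambda'F_z\,ds.
\end{align*}
Gr\"onwall's inequality and \eqref{init} give $F_z(t)\le2C_0R^2$. Since $K(t)\le2K_0$, we have $F(t)\le\sup_zF_z(t)$. This proves \eqref{claim}.

\medskip\noindent\texttt{Step 3.} The choice of $R$.

Fix $t_1\in[0,T']$. Let $I=1+\int_0^{t_1}N^2ds$ and $R=\kappa I^{1/4}$, with $\kappa\ge4$. Suppose $t\le t_1$ and $\Lambda(t)\le\log2$. Since $t\le1$, we have $\int_0^tN^{1/4}ds\le I^{1/8}$. So \eqref{claim} gives
\[
\int_0^t\lambda\,ds\le\kappa^{-4}+(2C_0)^{1/4}\kappa^{-1/2}+2C_0\kappa^{-2}.
\]
Choose $\kappa$, depending only on $C_0$, so that the right side is at most $1/(4C_*)$. Then $\Lambda(t)\le\frac12<\log2$. As $\Lambda$ is continuous and $\Lambda(0)=0$, we conclude that $\Lambda(t_1)\le\frac12$. By \eqref{F} and \eqref{claim},
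\[
N(t_1)\lec K_0+F(t_1)\lec K_0+C_0\kappa^2\Big(1+\int_0^{t_1}N^2\,ds\Big)^{1/2}.
\]
This holds for every $t_1\in[0,T']$. Squaring and applying Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
By Lemma \ref{known} and Proposition \ref{apriori}, every local energy solution on $[0,T']\subset[0,T]$ with datum $v_0$ can be continued for the additional time $c(1+N_*)^{-2}$. Finitely many such steps reach $T$. Each step can be chosen to preserve the symmetries of $v_0$.
\end{proof}

\section{Estimates away from thin sets}\label{far}

Let $v$ be a local energy solution on $[0,T]$, and set
\[
b(x,t)=\sup_{0\le s\le t}\int_{B_1(x)}|v(y,s)|^2dy,\qquad A(t)=\sups_xb(x,t).
\]
Fix $R\ge1$. Near each point $x$ we compare $v$ with a reference flow $V_x$, chosen in one of two ways:
\begin{enumerate}[(I)]
\item $V_x$ is the constant vector $(v_0)_{B_R(x)}$;
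\item $V_x=V$ is a given reference flow, independent of $x$ and $R$.
\end{enumerate}
Let $M\ge1$ be a bound for $|V_x|$. In case (I) we can take $M=1+C\norm{v_0}_{L^2_\uloc}$. Put $w_x=v-V_x$ and
\[
\alpha_R(t)=\sups_x\ \sup_{0\le s\le t}\int_{B_R(x)}|w_x(y,s)|^2dy.
\]
Both $A$ and $\alpha_R$ are bounded and nondecreasing, and
\begin{equation}\label{Aalpha}
A(t)\le2\alpha_R(t)+CM^2.
\end{equation}

\begin{proposition}\label{scale}
In both cases there is a constant $C$, depending only on $M$, such that for all $R\ge1$ and $t\in[0,T]$,
\[
\alpha_R(t)\le C\alpha_R(0)\exp\Big(Ct+\frac C{R^4}\int_0^tA(s)^2ds\Big).
\]
\end{proposition}

\begin{proof}
Implicit constants may depend on $M$, and we use Lemma \ref{sups} freely. Write $\alpha=\alpha_R$. The gradient $\na w_x$ does not depend on $x$, and we denote it by $\na w$. Let
\[
\delta(t)=\sups_x\int_0^t\!\!\int_{B_R(x)}|\na w|^2<\infty,\qquad
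\alpha^j(x,t)=\sup_{0\le s\le t}\int_{B_R(x+Rj)}|w_x(y,s)|^2dy.
\]

\medskip\noindent\texttt{Step 1.} Shifted balls. We claim that
\begin{equation}\label{shift}
\sups_x\alpha^j(x,t)\lec\min\big\{\jb j^2\alpha(t),\ R^3(1+A(t))\big\}.
\end{equation}
The second bound follows by covering with unit balls. In case (II) the left side equals $\alpha(t)$. In case (I), let $j\in\ZZ^3$ first have length one. The balls $B_R(x)$ and $B_R(x+Rj)$ overlap in a set of volume $\sim R^3$, so
\[
R^3|V_{x+Rj}-V_x|^2\lec\alpha^0(x,0)+\alpha^0(x+Rj,0).
\]
For general $j$, a chain of $O(|j|)$ such steps gives $\sups_xR^3|V_{x+Rj}-V_x|^2\lec|j|^2\alpha(0)$. This proves \eqref{shift}.

\medskip\noindent\texttt{Step 2.} The far part of the pressure.

Let $G_x$ be the tensor of Lemma \ref{rel}, with $G_x=w_x\otimes w_x$ in case (I). Let $\eta(x,t)$ be the essential supremum of $|H_RG_x|$ over $B_{2R}(x)\times(0,t)$. By \eqref{CZ}, in case (I),
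\[
\eta(x,t)\lec R^{-4}\sum_j\jb j^{-4}\alpha^j(x,t).
\]
For $p,q\ge0$ we have $\sum_j\jb j^{-4}\min\{\jb j^2p,q\}\lec\sqrt{pq}$, as one sees by splitting the sum at $\jb j^2p=q$. Hence \eqref{shift} gives
\begin{equation}\label{eta}
\sups_x\eta(x,t)\lec R^{-5/2}(1+A(t))^{1/2}\alpha(t)^{1/2}.
\end{equation}
In case (II), we must add to $\alpha^j$ the two terms
\[
MR^{3/2}(\alpha^j)^{1/2}\quad\text{and}\quad\norm f_{L^\infty}\big|\overline Y\cap B_R(x+Rj)\big|.
\]
The $\sups$ of the first is $MR^{3/2}\alpha^{1/2}$. The $\sups$ of the second is zero, because $Y$ is thin. So \eqref{eta} holds in this case as well.

\medskip\noindent\texttt{Step 3.} The local terms.

Let $\xi$ be a cut-off with $\xi=1$ on $B_R(x)$, support in $B_{2R}(x)$, and $|\na^l\xi|\lec R^{-l}$. For all $x$ outside a thin set, $B_{4R}(x)$ does not meet $Y$, and we may use \eqref{relLEI}. By \eqref{CZ} with $q=\frac32$ and $q=2$, the space integrals on its right side, except the one containing $H_RG_x$, are bounded by a constant times
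\[
\int_{B_{3R}(x)}|w_x|^2+|w_x||\na w|+R^{-1}|w_x|^3.
\]
The unit cubes meeting $B_{3R}(x)$ lie in $B_{5R}(x)$. On each of them $\int_Q|w_x(s)|^2\lec1+\tilde b(x,s)$, where $\tilde b(x,s)=\sup_{|y-x|\le5R}b(y,s)$. By \eqref{GN} and Young's inequality, for every $\e\in(0,1)$,
\[
R^{-1}\int_{B_{3R}(x)}|w_x|^3\le\e\int_{B_{5R}(x)}|\na w|^2+C_\e\big(1+R^{-4}\tilde b^2\big)\int_{B_{5R}(x)}|w_x|^2.
\]
Let $\tilde\alpha=\sum_{|j|\le6}\alpha^j$, which dominates $\int_{B_{5R}(x)}|w_x|^2$. We have shown that, for all $x$ outside a thin set,
\begin{align*}
\alpha^0(x,t)+\int_0^t\!\!\int_{B_R(x)}|\na w|^2
&\le C\tilde\alpha(x,0)+C\e\int_0^t\!\!\int_{B_{5R}(x)}|\na w|^2\\
&\quad+C_\e\int_0^t\Big(\big(1+R^{-4}\tilde b^2\big)\tilde\alpha+R^{3/2}\eta\,\tilde\alpha^{1/2}\Big)(x,s)\,ds.
\end{align*}

\medskip\noindent\texttt{Step 4.} Conclusion.

The last integrand is bounded and nondecreasing in $s$. We take $\sups$ in $x$, using Lemma \ref{sups}(c), \eqref{eta}, and the facts $\sups\tilde b=A$ and $\sups\tilde\alpha\lec\alpha$. Since $R^{-1}(1+A)^{1/2}\lec1+R^{-4}A^2$, we get
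\[
\alpha(t)+\delta(t)\le C\alpha(0)+C\e\,\delta(t)+C_\e\int_0^t\big(1+R^{-4}A^2\big)\alpha\,ds.
\]
Choose $\e$ small, absorb $\delta(t)$, and apply Gr\"onwall's inequality.
\end{proof}

The next lemma is the source of condition \eqref{Osgood}.

\begin{lemma}\label{ode}
Let $h\ge0$ be a nondecreasing function on $[1,\infty)$ which satisfies \eqref{Osgood} in place of $\omega$. Let $0<T'\le T$, and let $A\ge0$ be bounded and measurable on $[0,T']$. Suppose that
\[
A(t)\le C\big(1+h(R)\big)\exp\Big(Ct+\frac C{R^4}\int_0^tA^2ds\Big)\qquad\text{for all }R\ge1,\ t\in[0,T'].
\]
Then $A$ is bounded on $[0,T']$ by a constant depending only on $C$, $T$ and $h$.
\end{lemma}

\begin{proof}
Let $I(t)=1+\int_0^tA^2ds$, and take $R=I(t)^{1/4}$. Then
\[
A(t)\le C_1\big(1+h(I(t)^{1/4})\big),\qquad C_1=Ce^{C(T+1)}.
\]
The function $I$ is Lipschitz and nondecreasing, so a change of variables gives
\[
\int_1^{I(t)^{1/4}}\frac{4R^3\,dR}{(1+h(R))^2}=\int_0^t\frac{A(s)^2\,ds}{\big(1+h(I(s)^{1/4})\big)^2}\le C_1^2T.
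\]
By \eqref{Osgood} this bounds $I(t)$, and hence $A(t)$.
\end{proof}

\section{Global existence}\label{global}

We first turn a bound on $A$ into global existence.

\begin{lemma}\label{extend}
Let $v_0\in L^2_\uloc$ be divergence free and invariant under a group $\mathcal G$ of rigid motions, possibly trivial. Suppose that for each $T<\infty$ there is $K_T<\infty$ with the following property: every $\mathcal G$-invariant local energy solution with datum $v_0$ on an interval $[0,T']\subset[0,T]$ satisfies $A(T')\le K_T$. Then every such solution extends to a $\mathcal G$-invariant local energy solution in $\R^3\times(0,\infty)$. In particular, a global solution exists.
\end{lemma}

\begin{proof}
Let $v$ be such a solution on $[0,T']$, with $T'\le T$. Then $\sups_x\int_{B_1(x)}|v(T')|^2\le K_T$. By Theorem \ref{life} and Lemma \ref{known}(b), $v$ extends to an invariant solution on an interval which is longer by $\e_0(1+K_T)^{-2}$. If the new interval lies in $[0,T]$, the hypothesis applies to the extended solution. So finitely many steps take us past $T$. We do this successively along a sequence $T\to\infty$. Lemma \ref{known}(a) provides a solution to start from.
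\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be any local energy solution on $[0,T']\subset[0,T]$ with datum $v_0$. We use Proposition \ref{scale} in case (I). Then $\alpha_R(0)=\omega(R)$, and $M$ depends only on $v_0$. The function $\omega$ is nondecreasing, because
\[
\int_B|v_0-(v_0)_B|^2=\min_{c\in\R^3}\int_B|v_0-c|^2.
\]
By \eqref{Aalpha}, Lemma \ref{ode} applies with $h=\omega$. It bounds $A(T')$ in terms of $T$ and $v_0$ only. Lemma \ref{extend} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Let $\mathcal G$ be the group generated by the period, or the group of rotations about the axis. Let $v$ be a $\mathcal G$-invariant local energy solution on $[0,T']\subset[0,T]$.

We claim that, for every $R\ge1$ and all $x$ outside a thin set, $B_R(x)$ contains $n\ge cR$ disjoint images of $B_1(x)$ under $\mathcal G$. In the periodic case this holds for all $x$, with $c$ depending on the period. In the axisymmetric case it holds when $x$ is at distance at least $R$ from the axis, and the remaining points form a thin set. Indeed, take the points on the orbit of $x$ at arc length $3i$ from $x$, for the integers $i$ with $0\le3i\le R-1$. They lie on an arc of angle at most $1$, so their mutual distances exceed $2$.

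The energy of $v(s)$ is the same in each of these $n$ balls. With $w_x$ as in case (I),
\[
n\int_{B_1(x)}|v(s)|^2\le2\int_{B_R(x)}|w_x(s)|^2+CnM^2.
\]
Thus \eqref{Aalpha} improves to
\[
A(t)\lec R^{-1}\alpha_R(t)+M^2.
\]
On the other hand, $\alpha_R(0)\lec R^3\norm{v_0}_{L^2_\uloc}^2$. By Proposition \ref{scale}, the hypothesis of Lemma \ref{ode} holds with $h(R)=R^2$, which satisfies \eqref{Osgood}. We conclude by Lemma \ref{extend}.
\end{proof}

\section{Perturbations of asymptotically two-dimensional flows}\label{pert}

Condition \eqref{KT} asks the datum to be nearly constant far from the origin. For bounded data, it is enough that it be nearly constant along one direction, in a weak sense.

\begin{theorem}\label{twoD}
Let $u_0\in L^\infty(\R^3)$ and $w_0\in L^2_\uloc$ be divergence free. Assume the following.
\begin{enumerate}[(a)]
\item There is a nonempty thin set $Z$ such that every weak-$*$ limit of translates $u_0(\cdot+x_n)$ with $\dist(x_n,Z)\to\infty$ is constant along some direction. The direction may depend on the limit.
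\item The function $R\mapsto\sups_x\int_{B_R(x)}|w_0|^2$ satisfies \eqref{Osgood} in place of $\omega$.
\end{enumerate}
Then \eqref{NS} has a local energy solution in $\R^3\times(0,\infty)$ with datum $v_0=u_0+w_0$.
\end{theorem}

For example, (a) holds with $Z=\{0\}$ if $\pa_3u_0(\cdot+x)\to0$ in distributions as $|x|\to\infty$, and (b) holds if $w_0\in E^2$.

We use the following known result. A divergence-free field $U_0\in L^\infty(\R^2)$ generates a global mild solution of the two-dimensional equations, and
\begin{equation}\label{2D}
\norm{U(t)}_{L^\infty}\le C\norm{U_0}_{L^\infty}\exp\big(C\norm{U_0}_{L^\infty}^2t\big).
\end{equation}
See \cite{GMS,ST} and \cite[Theorem 1.1 and the estimates following it]{Gallay}. The last reference assumes uniformly continuous data, and the local theory in $L^\infty$ \cite{GIM} reduces the general case to that one. Now let $U_0\in L^\infty(\R^3)$ be divergence free and independent of $x_3$. Its first two components evolve by the two-dimensional equations. The third solves a linear advection-diffusion equation and obeys the maximum principle. So \eqref{NS} has a global mild solution with datum $U_0$, and \eqref{2D} holds for it. By rotation, the same is true for any direction.

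\begin{lemma}\label{refflow}
Under assumption (a), for every $T<\infty$ there is a reference flow $V$ on $[0,T]$ with $V(0)=u_0$.
\end{lemma}

\begin{proof}
By \eqref{2D}, there is $L\ge\norm{u_0}_{L^\infty}+1$ such that the mild solutions generated by all the limits in (a) are bounded by $L-1$ on $[0,T]$. Let $\cN:\R^3\to\R^{3\times3}$ be smooth and compactly supported, with $\cN(u)=u\otimes u$ for $|u|\le L$. Consider
\begin{equation}\label{trunc}
V(t)=e^{t\De}u_0-\int_0^te^{(t-s)\De}\mathbb P\na\cdot\cN(V(s))\,ds.
\end{equation}
The kernel of $e^{t\De}\mathbb P\na\cdot$ is bounded by $C(|x|+\sqrt t)^{-4}$, so its $L^1$ norm is $O(t^{-1/2})$. The map $\cN$ is bounded and globally Lipschitz. Hence Picard iteration gives a unique bounded solution of \eqref{trunc} on $[0,T]$, for any bounded datum.

By the usual parabolic bootstrap, $V$ is smooth for $t>0$, with bounded derivatives on $\R^3\times[\tau,T]$ for each $\tau>0$. It belongs to $\cE_T$ by the linear estimates of \cite[Lemma 2.4]{KT}. The integral in \eqref{trunc} is $O(\sqrt t)$ uniformly in $x$. Therefore $V(t)\to u_0$ in $L^2_\loc$, and $|V|\le L$ on $\R^3\times[0,\tau]$ for some $\tau>0$.

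We claim that $|V(x,t)|\le L$ for all $t\le T$ when $\dist(x,Z)$ is large. If not, there are $x_n$ with $\dist(x_n,Z)\to\infty$ and $t_n\in[\tau,T]$ such that $|V(x_n,t_n)|>L$. Along a subsequence, $u_0(\cdot+x_n)$ converges weakly-$*$ to some $U_0$, and $V(\cdot+x_n,\cdot)$ converges locally uniformly on $\R^3\times(0,T]$ to some $\widetilde V$. By dominated convergence, $\widetilde V$ solves \eqref{trunc} with datum $U_0$. The mild solution $U$ of \eqref{NS} with datum $U_0$ solves it too, since $|U|\le L-1$. By uniqueness $\widetilde V=U$, which contradicts $|V(x_n,t_n)|>L$.

It follows that $f=V\otimes V-\cN(V)$ is bounded and vanishes outside a bounded neighborhood of $Z$. This neighborhood is thin, and $V$ satisfies \eqref{ref}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoD}]
Fix $T$, and let $V$ be given by Lemma \ref{refflow}. It depends only on $u_0$ and $T$. Let $v$ be any local energy solution on $[0,T']\subset[0,T]$ with datum $v_0$. Apply Proposition \ref{scale} in case (II), where
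\[
\alpha_R(0)=\sups_x\int_{B_R(x)}|w_0|^2.
\]
By (b), \eqref{Aalpha} and Lemma \ref{ode}, $A(T')$ is bounded in terms of $T$, $u_0$ and $w_0$ only. Lemma \ref{extend} gives the global solution.
\end{proof}

The proof uses (a) only to know that the limits generate mild solutions which are uniformly bounded on each finite time interval. The theorem therefore holds whenever the limits have this property. For instance, they may be translates of the initial value of one global bounded solution, such as a smooth spatially periodic flow; compare \cite[Theorem 6.1]{KT}.

\end{document}
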